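\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\ol}{\overline}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremX}{Theorem (Xiao \cite{X1})}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

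\begin{document}

\title[Superrigidity of CR maps between circle bundles]{A superrigidity phenomenon for CR maps between circle bundles over bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sufficiently smooth local CR maps, of arbitrary codimension, between the circle bundles defined by generic norms over bounded symmetric domains. If the exponents of the norms are integers, with no common factor on the source, every nonconstant map extends to an algebraic proper holomorphic map between the disk bundles. If the source domain has rank at least four, every nonconstant map is the lift of a holomorphic isometry, for all targets and all positive real exponents. The bound four is optimal, and we find all exceptions in rank three. In particular, an irreducible domain has this rigidity property unless it has rank at most two or is one of the three classical tube domains of rank three. In codimension zero we recover and sharpen a theorem of Xiao.
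\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Poincar\'e \cite{Po}, Tanaka \cite{Ta} and Alexander \cite{Al}, a nonconstant holomorphic map that takes an open piece of the unit sphere of $\C^{n+1}$, $n\ge1$, into the same sphere extends to an automorphism of the ball $\B^{n+1}$. If the target sphere has larger dimension, the extension survives but the rigidity does not. Forstneri\v c \cite{Fr} proved that a sufficiently smooth nonconstant local CR map between spheres extends to a rational proper map between the balls. Such a map is linear fractional in small codimension \cite{W2,Fa2,Hu2}, but not in general. The rigidity theorems of Kim and Zaitsev \cite{KZ1,KZ2} for boundary orbits of domains of higher rank also require a bound on the size of the target.

Xiao \cite{X1} generalized the classical theorem by viewing $\B^{n+1}$ as a disk bundle over $\B^n$ and replacing the base by a bounded symmetric domain. To state his result and ours we need a definition. All bounded symmetric domains are taken in their Harish-Chandra realizations.

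\begin{definition}
Let $\Om=\Om_1\times\cdots\times\Om_l\subseteq\C^n$ be a bounded symmetric domain, and let $N_i$ be the generic norm of the irreducible factor $\Om_i$. A \emph{weighted norm} of $\Om$ is a function $\rho=\prod_iN_i^{\la_i}$ with real exponents $\la_i>0$. It is \emph{integral} if the $\la_i$ are integers, and \emph{primitive} if moreover $\gcd(\la_1,\dots,\la_l)=1$. It defines the K\"ahler form $\om=-\sqrt{-1}\,\p\ol\p\log\rho$ and the disk and circle bundles
\[
D=\{(z,\xi)\in\Om\times\C:|\xi|^2<\rho(z)\},\qquad
\Sigma=\{(z,\xi)\in\Om\times\C:|\xi|^2=\rho(z)\}.
\]
\end{definition}

The hypersurface $\Sigma=\Sigma(\Om,\rho)$ is homogeneous and strongly pseudoconvex. Throughout, $\Om'\subseteq\C^{n'}$, $n'\ge n$, is a second bounded symmetric domain with a weighted norm $\rho'=\prod_j(N_j')^{\mu_j}$, and primes denote the objects attached to it.

\begin{theoremX}
Let $n=n'$, and let $\rho,\rho'$ be integral norms, each having an exponent equal to $1$. Then every nonconstant continuous CR map from a connected open piece of $\Sigma$ to $\Sigma'$ extends to a rational biholomorphism from $D$ to $D'$. If one of $\Om,\Om'$ has rank at least two, the map has the form $(f(z),\xi\phi(z))$, where $f$ is a biholomorphic isometry.
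\end{theoremX}

The proof in \cite{X1} uses the local inverse of the map, and we know of no earlier result for these hypersurfaces in positive codimension when the source has higher rank. In this paper we remove the restriction on the dimensions. The case of spheres suggests that rigidity should disappear in large codimension. This does happen for some domains of rank two and three, but never from rank four on.

\begin{definition}
A \emph{local CR map} is a nonconstant CR map $F=(f,h)$ of class $C^{n'-n+1}$ from a connected open piece of $\Sigma$ to $\Sigma'$, where $f$ has values in $\Om'$. It is a \emph{bundle map} if
\begin{equation}\label{bundle}
F(z,\xi)=\big(f(z),\,\xi^c\phi(z)\big),\qquad \rho'(f)=|\phi|^2\rho^c,
\end{equation}
where $c>0$, the map $f:\Om\to\Om'$ is an algebraic proper holomorphic embedding, and $\phi$ is holomorphic and nowhere zero on $\Om$. In particular $f^*\om'=c\,\om$. The pair $(\Om,\rho)$ is \emph{superrigid} if, for every $(\Om',\rho')$, every local CR map from $\Sigma$ to $\Sigma'$ is a bundle map.
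\end{definition}

Our main theorem is the following.

\begin{theorem}\label{T1}
Let $\Om$ and $\Om'$ be bounded symmetric domains, possibly reducible and of different dimensions, with weighted norms $\rho$ and $\rho'$. Let $F$ be a local CR map from $\Sigma$ to $\Sigma'$.

(1) If $\rho$ is primitive and $\rho'$ is integral, then $F$ extends to an algebraic proper holomorphic map from $D$ to $D'$.

(2) If $\rank\Om\ge4$, then $F$ is a bundle map, whatever the exponents of $\rho$ and $\rho'$.
\end{theorem}

The next theorem shows that the bound in part (2) is optimal, even for irreducible domains, and decides superrigidity for all pairs outside one family of rank two. We write $D^V$ and $D^{VI}$ for the exceptional domains of dimension $16$ and $27$.

\begin{theorem}\label{T2}
Assume that $(\Om,\rho)$ is not a product of two balls whose exponents have an integer ratio $m\ge2$. Then $(\Om,\rho)$ fails to be superrigid if and only if all exponents of $\rho$ are equal and either

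(a) $\rank\Om\le2$, or

(b) $\rank\Om=3$ and $\Om$ has an irreducible factor of tube type other than $D^{VI}$.

\noindent In particular, an irreducible $\Om$ is superrigid if and only if it has rank at least three and is none of $D^{I}_{3,3}$, $D^{II}_6$, $D^{III}_3$.
\end{theorem}

\begin{remark}
We have not settled the family excluded from Theorem \ref{T2}. Some of its members are not superrigid; see Example \ref{e5}.
\end{remark}

\begin{remark}
Primitivity cannot be dropped from Theorem \ref{T1}(1): the map $(z,\xi^{1/d})$ sends a piece of $\Sigma(\Om,\rho^d)$ to $\Sigma(\Om,\rho)$. The extension need not be rational, as the lifts of Mok's $p$-th root isometries \cite{M2} show. Some smoothness is needed in positive codimension, since by L\o w \cite{Lw} a small piece of $\Sigma$ has nonconstant continuous CR maps into spheres.
\end{remark}

We give three applications. The first contains Xiao's theorem. It allows arbitrary exponents, and for the biholomorphic extension it replaces the exponent $1$ by the condition $\gcd=1$.

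\begin{corollary}\label{C1}
Let $n=n'$ and let $F$ be a nonconstant continuous CR map from a connected open piece of $\Sigma$ to $\Sigma'$.

(1) If one of $\Om,\Om'$ has rank at least two, then $F$ is a bundle map and $f$ is biholomorphic.

(2) If $\rho$ and $\rho'$ are primitive, then $F$ extends to a rational biholomorphism from $D$ to $D'$, and $c=1$ in the situation of (1).
\end{corollary}

\begin{corollary}\label{C2}
Let $\Om$ be irreducible, of rank at least three, and different from $D^I_{3,3}$, $D^{II}_6$, $D^{III}_3$. Then every local CR map from $\Sigma$ to $\Sigma'$ is the lift of a totally geodesic holomorphic embedding $\Om\to\Om'$. Hence a piece of $\Sigma$ has a smooth CR embedding into $\Sigma'$ if and only if $\Om$ has a totally geodesic holomorphic embedding into $\Om'$.
\end{corollary}

Proper maps between such Hartogs domains of equal dimension are studied in \cite{TW,X1}. For different dimensions we obtain the following.

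\begin{corollary}\label{C3}
Let $(\Om,\rho)$ be superrigid, for instance of rank at least four. Let $F=(f,h):D\to D'$ be a proper holomorphic map with $h\not\equiv0$ that is $C^{n'-n+1}$ up to an open piece of $\Sigma$. Then $F$ has the form \eqref{bundle} with an integer $c$.
\end{corollary}

We close with the ideas of the proofs and their sources. Part (1) of Theorem \ref{T1} follows the monodromy method of Huang--Zaitsev \cite{HZ}, Huang--Li--Xiao \cite{HLX} and Xiao \cite{X1}. Real exponents require a variant of the algebraicity theorems of Huang \cite{Hu1} and Zaitsev \cite{Za}. Several algebraic devices that we use have counterparts in the recent work of Yuan--Zhang \cite{YZ} and Xiao \cite{X2} on holomorphic isometries. These are the Zariski closure of the graph, logarithmic residues, the irreducibility of the lifted Segre family, and Rosenlicht's theorem on units.

The main new argument is the one for part (2). We attach to $F$ a function $\psi\le0$ on $\Om$ that vanishes only where the fiber of $D$ is mapped into a fiber. Suppose that three coordinates of a polydisc in $\Om$ are at distance $y$ from the unit circle. The fiber then has radius $O(y^{3/2})$, while the metric of $\Om'$ magnifies lengths by $O(1/y)$. So $F$ is asymptotically a bundle map there. The maximum principle then controls $\psi$ in a fourth coordinate. In rank at least four this applies to every coordinate of a maximal polydisc, and it forces $\psi=0$.

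In \S2 we collect preliminaries and construct the examples. The two parts of Theorem \ref{T1} are proved in \S3 and \S4, Theorem \ref{T2} in \S5, and the corollaries in \S6.

\section{Preparations and examples}

\subsection{Generic norms and the diastasis}
We use the following standard facts; see \cite{Lo,M1,FK}.

\smallskip
(N1) $\Om$ is the unit ball of the spectral norm $\|\cdot\|$. By the Schwarz lemma, a holomorphic map between two such domains that fixes $0$ does not increase this norm. The polarization $N_i(z,x)$ is a sum of terms of bidegree $(j,j)$. It begins with $1-z\cdot x$ for a nondegenerate pairing, and it has no zeros when $\|z\|\,\|x\|<1$. We write $\rho(z)=\rho(z,\bar z)$.

(N2) For each $b\in\Om$ there is a rational automorphism $\gamma$ of $\Om$ with $\gamma(b)=0$ and
\begin{equation}\label{transf}
\rho(\gamma z)=\rho(z)\rho(b)/|\rho(z,\bar b)|^2 .
\end{equation}
It lifts to the automorphism $(\gamma z,\ \xi\rho(b)^{1/2}/\rho(z,\bar b))$ of $D$ and of $\Sigma$.

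(N3) Let $r=\rank\Om$. Every point of $\Om$ lies in a maximal polydisc $\{\sum z_je_j:|z_j|<1\}\cong\Delta^r$, where $e_1,\dots,e_r$ are orthogonal primitive tripotents. On it, $\|z\|=\max|z_j|$ and $\rho=\prod_j(1-|z_j|^2)^{\nu_j}$. Here $\nu_j$ is the exponent of the factor containing $e_j$. We put $|\nu|=\sum\nu_j$.

(N4) The primitive tripotents span $\C^n$. If $e$ is a primitive tripotent of $\Om_i$, then $N_i(z+te,x)$ is affine in $t$. Hence a line $z+\C e$, $z\in\Om$, meets $\Om$ in a round disk. In an affine coordinate $t$ on this line, the part of $\Sigma$ above it is $\{|\xi|^2=C(1-|t|^2)^{\la_i}\}$. The substitution $\xi=C^{1/2}\zeta^{\la_i}$ identifies this \emph{slice} locally with the unit sphere of $\C^2_{(t,\zeta)}$.

\smallskip
Calabi's diastasis \cite{Ca} of $\om$ is
\[
\delta(x,y)=\log\frac{|\rho(x,\bar y)|^2}{\rho(x)\rho(y)},\qquad x,y\in\Om .
\]
It is preserved by holomorphic isometries, and $\delta(0,y)=-\log\rho(y)$. So $\delta\ge0$, with equality only for $x=y$.

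\begin{lemma}\label{dia}
(a) The function $\delta$ is plurisubharmonic on $\Om\times\Om$.

(b) $\delta(x,y)\le\delta(x,u)+\delta(u,y)+C$ for all $x,y,u\in\Om$.

(c) If $\|x-y\|\le\frac12(1-\|x\|)$, then $|\log\rho(x)-\log\rho(y)|\le C\|x-y\|/(1-\|x\|)$.

\noindent Here $C$ depends only on $(\Om,\rho)$.
\end{lemma}

\begin{proof}
(a) By invariance it suffices to consider a point $(0,y)$. By (N1), the Levi form there is $|X|_0^2+|Y|_y^2-2\Re\langle X,Y\rangle_0$, where the subscript is the point at which the metric is taken. The metric at $y$ is given by the inverse of the Bergman operator, whose eigenvalues lie in $(0,1]$. Thus $|Y|_y\ge|Y|_0$, and the form is nonnegative.

(b) We may take $u=0$. The claim then says that $|\rho(x,\bar y)|$ is bounded above.

(c) If $\|X\|=1$, then $N_i(x+tX,\bar x)$ is a polynomial in $t$ of degree at most $r$ without zeros in $|t|<1-\|x\|$. So its logarithmic derivative at $0$ is at most $r/(1-\|x\|)$ in modulus. This bounds the gradient of $\log\rho$, and we integrate along the segment.
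\end{proof}

\subsection{Boundary components}
This subsection is needed only for Theorem \ref{T2}; see \cite[\S\S3, 6, 10]{Lo}. Let $\rho$ be integral and let $e$ be a tripotent, with Peirce decomposition $\C^n=V_2(e)\oplus V_1(e)\oplus V_0(e)$. The space $V_2(e)$ is the complexification of a Euclidean Jordan algebra $A_e$ with unit $e$. Write $X_2$ for the $V_2(e)$-component of a vector $X$, so that $\Re X_2\in A_e$. Let $\Det_e$ be the product of the determinants of the simple factors of $A_e$, each raised to the corresponding exponent of $\rho$. Put $\Om_e=\Om\cap V_0(e)$.

\smallskip
(B1) The sets $e+\Om_e$ partition $\ol\Om$. A holomorphic map from a connected manifold into $\ol\Om$ has its image in one of them.

(B2) Let $m=\deg\Det_e$. Locally uniformly in $u\in\Om_e$ and $X\in\C^n$,
\[
\rho(e+u-\e X)=\e^m\big(\rho(u)\Det_e(2\Re X_2)+O(\e)\big).
\]

(B3) If $\kappa\ge0$ and $\|e+u-\e X+o(\e)\|\le1-\kappa\e$ as $\e\downarrow0$, then $\Re X_2\ge\kappa e$.

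\smallskip
For $\Re X_2>0$, (B2) follows from \eqref{transf} with $b=(1-\e)e$, because $\gamma(e+u-\e X)$ tends to $u+(e-X_2)(e+X_2)^{-1}$. It holds in general since the left side is a polynomial. For (B3), pair with the primitive idempotents of $A_e$, which are functionals of norm one.

\subsection{Some examples}\label{ex}
We construct local CR maps $(f,h)$ in which $f$ depends on $\xi$. In each example all exponents are $1$ unless stated otherwise. In rank one, a generic automorphism of the sphere is such a map.

\begin{example}[Rank two]\label{e1}
Let $\Om_0$ have rank two, and let $N$ be the product of the generic norms of its factors. Then $\Om_0=\Om''\cap V_1(e)$ for a primitive tripotent $e$ of an irreducible domain $\Om''$, according to the table
\[
\begin{array}{c|ccccc}
\Om_0&\B^p\times\B^q&D^I_{2,q}&D^{IV}_n&D^{II}_5&D^V\\ \hline
\Om''&D^I_{p+1,q+1}&D^{II}_{q+2}&D^{IV}_{n+2}&D^V&D^{VI}
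\end{array}
\]
(The same geometry underlies Mok's nonstandard isometries \cite{M3}.) Write $z\in\Om_0$ as $s_1c_1+s_2c_2$, with orthogonal primitive tripotents $c_1,c_2$. Then $c_1,e,c_2$ are three matrix units in a copy of the $2\times2$ matrices, and $z+\xi e$ corresponds to $\left(\begin{smallmatrix}s_1&\xi\\0&s_2\end{smallmatrix}\right)$. Therefore
\begin{equation}\label{hartogs}
N''(z+\xi e)=N(z)-|\xi|^2,
\end{equation}
and $z+\xi e\in\Om''$ when this is positive. So $F=(z+\xi e/\sqrt2,\ \xi/\sqrt2)$ maps $\Sigma(\Om_0,N)$ to $\Sigma(\Om'',N'')$.
\end{example}

\begin{example}[$\Om_0\times\Delta$]\label{e2}
With the same notation, let $|\xi|^2=N(z)(1-|t|^2)$. Then $N''(z+\xi e)(1-|t|^2)=|t\xi|^2$. So for $t\ne0$ the formulas $f=(z+\xi e,t)$, $h=t\xi$ define a map to the circle bundle over $\Om''\times\Delta$.
\end{example}

In the next two examples we use Siegel domain realizations. A Cayley transform multiplies the generic norm by the squared modulus of a holomorphic function, which can be absorbed in $\xi$.

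\begin{example}[$D^{III}_3$, $D^I_{3,3}$, $D^{II}_6$]\label{e3}
These are the tube domains $\{Y=\Im Z>0\}$ over $\mathrm{Herm}_3(\mathbb K)$, for $\mathbb K=\mathbb R,\C,\mathbb H$, with norm $\det Y$. They lie in the tube domain $D^{VI}$ over $\mathrm{Herm}_3(\mathbb O)$. For an octonion $x$, let $[x]$ be the Hermitian matrix with $(1,2)$ entry $x$ and no other entries on or above the diagonal. If $x\perp\mathbb K$, then $\det(Y+[x])=\det Y-Y_{33}|x|^2$. Choose orthonormal $\alpha,\beta\perp\mathbb K$ and put
\[
f=Z+\frac{2\xi}{Z_{33}+i}\big([\alpha]+i[\beta]\big),\qquad h=\xi\,\frac{Z_{33}-i}{Z_{33}+i}.
\]
On $|\xi|^2=\det Y$ we get $\det\Im f=|\xi|^2\big(1-4Y_{33}/|Z_{33}+i|^2\big)=|h|^2$, and $\Im f>0$ if $Z_{33}\ne i$.
\end{example}

\begin{example}[$D^{IV}_n\times\B^k$]\label{e4}
Realize $D^{IV}_n$ by $(Z_1,Z_2,Z')$ with imaginary parts satisfying $y_1>0$ and $y_1y_2>|y'|^2$. Realize $\B^k$ by $y_0=\Im\tau-|w|^2>0$, where $w$ is a row vector. Let $\Gamma(Z')=\sum Z_j'\Gamma_j$, where the $\Gamma_j$ are anticommuting Hermitian $m\times m$ matrices with square $I$. Put
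\[
W=\begin{pmatrix}\tau I&\frac{4\xi}{Z_2+i}I&0\\0&Z_1I&\Gamma(Z')\\0&\Gamma(Z')&Z_2I\end{pmatrix},\quad
V=\begin{pmatrix}w\otimes I\\0\\0\end{pmatrix},\quad
h=\Big(\xi\,\frac{Z_2-i}{Z_2+i}\Big)^m .
\]
The condition $K:=(W-W^*)/2i-VV^*>0$ defines a domain of type I with norm $\det K$. On $|\xi|^2=y_0(y_1y_2-|y'|^2)$ we find $\det K=\big(|\xi|^2-4y_2|\xi|^2/|Z_2+i|^2\big)^m=|h|^2$, and $K>0$ if $Z_2\ne i$. So we may take $f=(W,V)$.
\end{example}

\begin{example}\label{e5}
Let $\Om=\B^p\times\Delta$ and $\rho=(1-|w|^2)(1-|t|^2)^m$, with $m=2$ or $3$. For these $m$ we have $1-s^m-(1-s)^m=ms(1-s)$; the case $m=3$ is the identity behind Faran's cubic map \cite{Fa1}. By \eqref{hartogs}, the formulas $f=((w,t^m)+\xi e,\ t)$, $h=\sqrt m\,t\xi$ define a map to the circle bundle over $D^I_{p+1,2}\times\Delta$ with exponents $(1,m-1)$.
\end{example}

\section{Proof of Theorem \ref{T1}: extension}

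By Huang \cite{Hu1}, a $C^{k+1}$ CR map of codimension $k$ between real analytic strongly pseudoconvex hypersurfaces is real analytic on a dense open set. Also, $F$ extends holomorphically to the pseudoconvex side of its domain. By the identity theorem it is therefore enough to prove our assertions for a germ $F=(f,h)$ that is holomorphic at a point $p\in\Sigma$. A CR function on $\Sigma$ that is real, or has constant modulus, is constant. In particular $f$ is nonconstant.

For $Z=(z,\xi)$ and $X=(x,\eta)$ put
\[
H(Z,X)=\rho(z,x)-\xi\eta,\qquad \mc M=\{H=0\}.
\]
Let $g=\log h$ and $\bar f(X)=\ol{f(\bar X)}$. Polarization gives
\begin{equation}\label{polar}
g(Z)+\bar g(X)=\log\rho'\big(f(Z),\bar f(X)\big)\qquad\text{on }\mc M\text{ near }(p,\bar p).
\end{equation}

\subsection{Algebraicity}
The hypersurface $\Sigma'$ need not be algebraic, so we argue directly.

\begin{lemma}\label{alg3}
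If $\Sigma$ is the unit sphere of $\C^2$, then $f$ is algebraic.
\end{lemma}

\begin{proof}
We first show that $f$ is algebraic on the complex tangent line at $p$. After a rotation, $p=(0,1)$ and $\mc M=\{Z\cdot X=1\}$. Apply \eqref{polar} to $Z=(t,1)$ and $X=(\sigma,1-\sigma t)$. It shows that the functions
\[
R_k(t,x)=\p_\sigma^k\big|_{\sigma=0}\Big[\log\rho'\big(x,\bar f(\sigma,1-\sigma t)\big)-\bar g(\sigma,1-\sigma t)\Big],\qquad k\ge1,
\]
vanish on the graph of $t\mapsto f(t,1)$. They are rational in $(t,x)$ and regular at $(0,f(p))$. So near this point they vanish on the Zariski closure $Y$ of the graph, which is irreducible.

Suppose that $\dim Y\ge2$. Then $Y$ contains a nonconstant holomorphic curve $\tau\mapsto(0,x(\tau))$ with $x(0)=f(p)$. Since all $R_k(0,x(\tau))$ vanish, the function $\log\rho'(x(\tau),\bar f(\sigma,1))-\bar g(\sigma,1)$ is independent of $\sigma$. For fixed $\tau$, the rational function $y\mapsto\p_\tau\log\rho'(x(\tau),y)$ is thus constant on the curve $y=\bar f(\sigma,1)$. It is then constant on the Zariski closure of that curve, which contains all points $\ol{x(\tau')}$. Hence $\p_\tau\p_{\bar\tau}\log\rho'(x(\tau))=0$, contradicting $\om'>0$. So $\dim Y=1$.

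The same holds at all nearby points of the sphere. Fix a component of $f$ and an integer $d$. Consider the $X$ near $\bar p$ such that this component satisfies a nontrivial polynomial equation of degree at most $d$ on the line $\{Z\cdot X=1\}$. They form a complex analytic set, because linear dependence of finitely many functions is a Wronskian condition. Countably many proper analytic subsets of $\C^2$ cannot cover a piece of the sphere. So $f$ is algebraic on all lines close to the tangent line, and in particular on two families of parallel lines. A separately algebraic holomorphic function is algebraic \cite[Ch.~IX]{BM}.
\end{proof}

The next lemma is a standard residue argument.

\begin{lemma}\label{res}
Let $u_j$ be nonzero algebraic functions on a connected open piece of an algebraic manifold. Suppose that $\sum\mu_j\,d\log u_j=0$, with nonzero real $\mu_j$. Then $\prod u_j^{m_j}$ is constant for some nonzero integers $m_j$ having the same signs as the $\mu_j$.
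\end{lemma}

\begin{proof}
Pass to a normal projective variety on which all $u_j$ are rational. Taking residues gives $\sum\mu_j\operatorname{div}u_j=0$. This linear system has integer coefficients, so it has an integer solution $(m_j)$ with the same signs. Then $\prod u_j^{m_j}$ has neither zeros nor poles.
\end{proof}

\begin{proposition}\label{alg}
Let $\rho$ be primitive. Then $f$ is algebraic, and so is $h$ if $\rho'$ is integral. In any case there are an integral norm $\rho''$ of $\Om'$ and an algebraic function $h''$ such that $(f,h'')$ maps an open piece of $\Sigma$ near $p$ to $\Sigma(\Om',\rho'')$.
\end{proposition}

\begin{proof}
Use linear coordinates on $\C^n$ given by a basis of primitive tripotents. By (N4) and Lemma \ref{alg3}, $f$ is separately algebraic in these coordinates and $\xi$. So it is algebraic.

By (N2) we may take $p=(0,1)$. For $X=(x,1)$ we have $(p,X)\in\mc M$, and $(Z,X)\in\mc M$ exactly when $\xi=\rho(z,x)$. For $z\ne0$ the function $\rho(z,\cdot)$ is nonconstant. Hence on some open set close to $p$ this equation has an algebraic solution $X=X(Z)$ close to $\bar p$. Subtracting the identities \eqref{polar} at $(Z,X(Z))$ and $(p,X(Z))$, we obtain
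\[
g=\mathrm{const}+\sum_j\mu_j\log a_j
\]
with algebraic functions $a_j$. By analytic continuation, such a formula also holds near a generic point of $\Sigma$ close to $p$. If the $\mu_j$ are integers, $h$ is therefore algebraic.

In general, \eqref{polar} now gives $\sum\mu_j\,d\log u_j=0$ on a piece of $\mc M$, where
\[
u_j=N_j'\big(f(Z),\bar f(X)\big)\big/\big(a_j(Z)\bar a_j(X)\big).
\]
Take $m_j>0$ from Lemma \ref{res}. Put $\rho''=\prod(N_j')^{m_j}$, and let $h''$ be a suitable constant multiple of $\prod a_j^{m_j}$.
\end{proof}

\subsection{Monodromy}
In this subsection and the next, $\rho$ is primitive and $\rho'$ is integral. Let $Y\subseteq\C^{n+1}\times\C^{n'+1}$ be the Zariski closure of the graph of $F$. Choose an algebraic hypersurface $\mc S\supseteq\{\xi=0\}$ such that, over $U=\C^{n+1}\setminus\mc S$, the variety $Y$ is a finite unramified covering and no branch of $h$ vanishes. We may assume $p\in U$. Write $U^*,\mc S^*,Y^*$ for the conjugate sets, and put $\mc M^\circ=\mc M\cap(U\times U^*)$.

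\begin{proposition}\label{mono}
For $(Z,X)\in\mc M^\circ$, any branch $F_1$ of $F$ at $Z$ and any branch $F_2$ at $\bar X$, we have $H'(F_1(Z),\bar F_2(X))=0$.
\end{proposition}

\begin{proof}
In the coordinates $(Z,x)$, the set $\mc M^\circ$ is a nonempty Zariski open subset of $U\times\C^n$. So it is a connected manifold, and $\pi_1(\mc M^\circ)\to\pi_1(U)$ is onto. The identity holds near $(p,\bar p)$ for $F_1=F_2=F$. By analytic continuation, it suffices to show that the image $\Pi$ of $\pi_1(\mc M^\circ)$ in $\pi_1(U)\times\pi_1(U^*)$ is the whole group. By symmetry, it suffices to show that $\Gamma=\{\gamma:(\gamma,1)\in\Pi\}$ equals $\pi_1(U)$.

The subgroup $\Gamma$ is normal, because $\Pi$ projects onto $\pi_1(U)$. For $X\in U^*$, it contains the conjugacy class of every loop of $U$ that lies in the Segre variety
\[
Q_X=\{Z:\xi=\rho(z,x)/\eta\}.
\]
The group $\pi_1(U)$ is normally generated by one meridian for each irreducible component $B$ of $\mc S$. We show that these meridians lie in $\Gamma$.

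Let $B\ne\{\xi=0\}$. For $Z$ with $\xi\neq0$, the set of $X$ with $Z\in Q_X$ is the graph $\eta=\rho(z,x)/\xi$ over $x\in\C^n$. By (N1) this graph determines $Z$. So it lies in $\mc S^*$ for only finitely many $Z$. Choose any other $Z\in B$ that is a smooth point of $\mc S$ with $\xi\ne0$. The slope of $Q_X$ at $Z$ is $\xi\,\p_z\log\rho(z,x)$, which is nonconstant in $x$ by (N1). Thus for a generic $X$ on the graph, $X\in U^*$ and $Q_X$ is transverse to $B$ at $Z$. Then $Q_X$ contains a meridian of $B$.

Let $B=\{\xi=0\}$ and fix $i$. Since $N_i(z,0)=N_i(0,x)=1$, each component of $\{N_i=0\}\subseteq\C^n\times\C^n$ projects dominantly to both factors. By (N4), $N_i(\cdot,x)$ has no repeated factor. So we can choose $(z,x)$ generic on $\{N_i=0\}$ and $\eta$ generic, such that $X\in U^*$, the point $(z,0)$ lies on no other component of $\mc S$, and $\rho(\cdot,x)$ is near $z$ the $\la_i$-th power of a local coordinate. A small loop in $Q_X$ about the zero set of this coordinate is the $\la_i$-th power of a meridian of $B$. Since $\gcd(\la_i)=1$, the meridian lies in $\Gamma$.
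\end{proof}

\subsection{Proof of Theorem \ref{T1}(1)}
As $\Sigma$ contains no complex hypersurface, $\Sigma\cap\mc S$ has real codimension at least two in $\Sigma$. So $\Sigma\cap U$ is connected. When $F$ is continued along paths in $\Sigma\cap U$, the identity $\rho'(f)=|h|^2>0$ persists. Hence $f$ stays in $\Om'$ and $F$ stays in $\Sigma'$. Let $(f_1,h_1)$ and $(f_2,h_2)$ be two such branches at the same point. By Proposition \ref{mono}, $\rho'(f_1,\ol{f_2})=h_1\ol{h_2}$ on $\Sigma$. Thus $\delta'(f_1,f_2)=0$, so $f_1=f_2$ and then $h_1=h_2$. We obtain a single-valued bounded CR map on $\Sigma\cap U$. It is CR on all of $\Sigma$ in the sense of distributions, since the omitted algebraic set has codimension at least two.

Let $F_k(z)$ be the mean of $F\xi^{-k}$ over the circle above $z$. This is a rotation invariant CR function, so it is holomorphic on $\Om$. It satisfies $|F_k|\le C\rho^{-k/2}$. For $k<0$ the maximum principle gives $F_k=0$. The series $\sum_{k\ge0}F_k(z)\xi^k$ converges locally uniformly in $D$, and on almost every fiber it is the Poisson integral of $F$. It therefore extends the given germ. We denote it by $F$ again. By convexity $f(D)\subseteq\ol{\Om'}$, and by the maximum principle $f(D)\subseteq\Om'$.

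For $0<s<1$ we have $\rho'(sf)\ge\rho'(f)$. So on almost every fiber, $\log|h|^2-\log\rho'(sf)$ is subharmonic, bounded above, and has nonpositive boundary values almost everywhere. Letting $s\to1$, we see that the plurisubharmonic function $\log|h|^2-\log\rho'(f)$ is nonpositive on $D$. If it vanished somewhere, it would vanish identically and $f$ would be constant. Hence $F(D)\subseteq D'$.

It remains to prove properness. Let $\mc N$ be the zero set of $H(Z,X)$ in the irreducible variety $Y\times Y^*$. Its components are hypersurfaces. A component lying over $\mc S\times\C^{n+1}$ would have the form $Y_1\times Y^*$, which is impossible because $H(Z,0)=1$. The same holds with the factors interchanged. So the part of $\mc N$ over $\mc M^\circ$ is dense in $\mc N$, and by Proposition \ref{mono} the function $H'$ of the target coordinates vanishes on $\mc N$. Now let $Z_k\to Z\in\p D$ and $F(Z_k)\to Z'$. Then $(Z,Z')\in Y$ and $H(Z,\bar Z)=0$. Hence $H'(Z',\ol{Z'})=0$, and $Z'\notin D'$. \qed

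\subsection{Real exponents}
We return to arbitrary $\rho$ and $\rho'$.

\begin{lemma}\label{bun}
If $f$ is independent of $\xi$, then $F$ is a bundle map.
\end{lemma}

\begin{proof}
Differentiate $2\Re g=\log\rho'(f(z))$ along the circles. It follows that $\xi\p_\xi g$ is real on $\Sigma$, so it is a constant $c$. Thus $h=\xi^c\phi(z)$ and $f^*\om'=c\,\om$, with $c>0$ since $f$ is nonconstant.

The extension of $f$ is essentially Mok's theorem \cite{M2}; we derive it for arbitrary exponents. By (N4) and Lemma \ref{alg3}, $f$ is algebraic. Using (N2), assume that $p$ lies over $0$ and $f(0)=0$. Then $\rho'(f(z),\bar f(x))=\rho(z,x)^c$ near the origin. Lemma \ref{res} gives $\rho''(f)=\rho_0^m$, with $\rho''$ integral, $\rho_0$ primitive and $m$ a positive integer. Applying Theorem \ref{T1}(1) to $(f,\xi^m)$, we extend $f$ to a map $\Om\to\Om'$. The identities $\rho'(f)=\rho^c$ and $\delta'(f(z),f(w))=c\,\delta(z,w)$ persist. They show that $f$ is proper and injective, and that $\phi$ is constant in this normalization.
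\end{proof}

\begin{lemma}\label{irr}
If some ratio $\la_i/\la_j$ is irrational, then $(\Om,\rho)$ is superrigid.
\end{lemma}

\begin{proof}
Fix $z$ near the base point of $p$, and restrict $F$ to a slice through $z$ in the direction of $\Om_i$. By Proposition \ref{alg} and Theorem \ref{T1}(1), the restriction of $f$ extends holomorphically to the unit ball of $\C^2_{(t,\zeta)}$. So $w\mapsto f(z,e^w)$ extends to the half plane $2\Re w<\log\rho(z)$ with period $2\pi\sqrt{-1}\,\la_i$. It also has the period $2\pi\sqrt{-1}\,\la_j$, hence it is constant. Now apply Lemma \ref{bun}.
\end{proof}

\section{Proof of Theorem \ref{T1}: superrigidity}\label{s4}

By Lemma \ref{irr} we may assume that the $\la_i$ are commensurable. After replacing $\xi$ by a power, $\rho$ is primitive. By Proposition \ref{alg} we may replace $\rho'$ by an integral norm without changing $f$. Then $F:D\to D'$ is algebraic and proper. By Lemma \ref{bun}, we have to show that $f(z_0,\cdot)$ is constant for each $z_0\in\Om$. By (N2) we may assume that $z_0=0$ and $f(0,0)=0$. The rank of $\Om$ is arbitrary until the end of this section.

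\subsection{The function $\psi$}
Write $h=\xi^ch_0$, where $c\ge0$ is an integer and $a(z):=h_0(z,0)\not\equiv0$. Put
\[
f_0(z)=f(z,0),\qquad \varphi=c\log\rho-\log\rho'(f_0),\qquad \psi=\varphi+\log|a|^2 .
\]
By the Schwarz lemma, $\|f_0(z)\|\le\|z\|$.

\begin{lemma}\label{psi}
We have $\psi\le0$ on $\Om$. If $\psi(z)=0$, then $f(z,\cdot)$ is constant.
\end{lemma}

\begin{proof}
On the disk $|\xi|^2<\rho(z)$, consider the subharmonic function
\[
c\log\rho(z)+\log|h_0(z,\xi)|^2-\log\rho'(f(z,\xi)).
\]
Since $F(D)\subseteq D'$, its upper limit at the boundary is at most $0$. Its value at the center is $\psi(z)$. If this is $0$, the function is constant. Then $-\log\rho'(f(z,\cdot))$ is harmonic, so $f(z,\cdot)$ is constant.
\end{proof}

The finite dimension of the target enters through the next lemma.

\begin{lemma}\label{q}
There is a polynomial $q\not\equiv0$ on $\C^n$ with the following properties.

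(a) If $z\in\ol\Om$ and $q(z)\ne0$, then $f$ and $h_0$ extend holomorphically to a neighborhood of $(z,0)$, and $a(z)\neq0$.

(b) If $z\in\Om$ and $q(z)\ne0$, then $f(z,\cdot)$ and $h_0(z,\cdot)$ extend holomorphically to the disk $|\xi|\le|q(z)|$, and there
\[
\|f(z,\xi)-f_0(z)\|+|h_0(z,\xi)/a(z)-1|\le|\xi|/|q(z)| .
\]

(c) The function $qa$ is bounded on $\Om$.
\end{lemma}

\begin{proof}
Let $u$ range over $h_0$, $h_0/a$ and the components of $f$. Take the irreducible polynomial equation of each $u$ over $\C[z,\xi]$. Multiply together all their leading coefficients and discriminants, and the constant term of the equation of $a$. Write the product as $\xi^kQ(z,\xi)$, with $q_0(z):=Q(z,0)\not\equiv0$.

Let $z\in\ol\Om$ and $q_0(z)\ne0$. In a small product neighborhood of $(z,0)$, the functions $f$ and $h_0$ continue along all paths that avoid $\xi=0$, with at most polynomial growth along $\xi=0$. They have neither monodromy nor a pole along $\xi=0$, because this is so over points of $\Om$. Since $\Om$ is convex, we obtain a well defined extension. The equation of $a$ shows that $a(z)\neq0$. This gives (a).

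For a small constant $\kappa>0$ we have $|Q(z,\xi)|\ge|q_0(z)|/2$ whenever $z\in\Om$ and $|\xi|\le\kappa|q_0(z)|$. So if $q_0(z)\ne0$, each $u(z,\cdot)$ extends holomorphically to this disk. On its boundary circle all leading coefficients are at least a constant times $|q_0(z)|^{k+1}$. Hence $|u|\le C|q_0(z)|^{-k-1}$ on the disk. By the Schwarz lemma, (b) and (c) hold for a small multiple $q$ of $q_0^{k+2}$.
\end{proof}

Let $(z,\xi)\in\Sigma$ with $|\xi|<|q(z)|$. Since $F$ is proper, $|h|^2=\rho'(f)$ at this point. Thus
\begin{equation}\label{epsi}
e^{\psi(z)}=\frac{\rho'(f(z,\xi))}{\rho'(f_0(z))}\,\Big|\frac{a(z)}{h_0(z,\xi)}\Big|^2 .
\end{equation}
Lemmas \ref{q}(b) and \ref{dia}(c) now give the basic estimate
\begin{equation}\label{basic}
|\psi(z)|\le C\,\varepsilon(z)\qquad\text{whenever}\qquad \varepsilon(z):=\frac{\rho(z)^{1/2}}{(1-\|z\|)\,|q(z)|}\le\frac12 .
\end{equation}

\subsection{A maximum principle on polydiscs}
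By (N3), we can fix a maximal polydisc $\Delta^r\subseteq\Om$ on which $q\not\equiv0$. When an index $i$ is singled out, we write its points as $(z',t)$ with $t=z_i$. Let $\T$ be the unit circle, and consider the following condition.

\smallskip
$(E_i)$ \emph{For almost every $\zeta'\in\T^{r-1}$, we have $\psi(s\zeta',t)\to0$ as $s\uparrow1$, locally uniformly on $\{t\in\Delta:q(\zeta',t)\ne0\}$.}

\begin{proposition}\label{max}
Suppose that $r\ge2$, that $|\nu|\ge3$, and that $(E_i)$ holds for every $i$. Then $\psi(0)=0$.
\end{proposition}

\begin{proof}
Let $\om_\Delta$ and $\delta_\Delta$ be the metric and the diastasis of $(\Delta,1-|t|^2)$.

\emph{Step 1. For every $i$, all $z'\in\Delta^{r-1}$ and all $t,t'\in\Delta$,}
\begin{equation}\label{contr}
\delta'\big(f_0(z',t),f_0(z',t')\big)\le c\nu_i\,\delta_\Delta(t,t').
\end{equation}
Fix $\zeta'$ as in $(E_i)$ with $q(\zeta',\cdot)\not\equiv0$. Let $g_s:\Delta\to\Om'$ be the map $f_0(s\zeta',\cdot)$, followed by an automorphism as in (N2) that makes $g_s(0)=0$. Since $\|g_s(t)\|\le|t|$, these maps form a normal family. Let $g_1:\Delta\to\Om'$ be any limit as $s\uparrow1$. By \eqref{transf}, the function
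\[
c\nu_i\log(1-|t|^2)-\log\rho'(g_s(t))-\psi(s\zeta',t)
\]
is harmonic where $a(s\zeta',t)\ne0$. Passing to the limit by $(E_i)$, we get $g_1^*\om'=c\nu_i\om_\Delta$ off a finite set, hence everywhere. So $\delta'(g_1(t),g_1(t'))=c\nu_i\delta_\Delta(t,t')$.

Now fix $t$ and $t'$. We have shown that the left side of \eqref{contr}, as a function of $z'$, has radial limit equal to the right side almost everywhere on $\T^{r-1}$. This function is plurisubharmonic by Lemma \ref{dia}(a), and bounded by the Schwarz lemma. It is therefore at most the Poisson integral of its radial limits. This proves \eqref{contr}.

Letting $t'\to t$ in \eqref{contr}, we see that \emph{$\varphi$ is superharmonic in each variable}. Next, go from $0$ to $z$ by changing one coordinate at a time. Then \eqref{contr} and Lemma \ref{dia}(b) give $-\log\rho'(f_0)\le-c\log\rho+C_0$. That is, $\varphi\le C_0$ on $\Delta^r$.

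\emph{Step 2. The function $1/a$ is bounded on $\Delta^r$.}
By Lemma \ref{q}(c), $A=qa$ belongs to $H^\infty(\Delta^r)$. Let $A^*$ be its boundary function on $\T^r$. Fix $i$. For almost every $\zeta'$, the functions $A(s\zeta',\cdot)$ converge locally uniformly to some $A_{\zeta'}\in H^\infty(\Delta)$ with boundary function $A^*(\zeta',\cdot)$; see \cite{Ru}. Since $|a|^2=e^{\psi-\varphi}$, condition $(E_i)$ and the bound $\varphi\le C_0$ give
\[
|q(\zeta',t)|\le e^{C_0/2}|A_{\zeta'}(t)|,\qquad t\in\Delta .
\]
So $\beta=q/A^*$ lies in $L^\infty(\T^r)$, and $\beta(\zeta',\cdot)$ is the boundary function of an element of $H^\infty(\Delta)$. Hence the Fourier coefficients of $\beta$ with negative $i$-th index vanish. This holds for every $i$, so $\beta$ extends to an element of $H^\infty(\Delta^r)$. The identity $\beta A=q$ holds almost everywhere on $\T^r$, hence in $\Delta^r$. Thus $\beta a=1$.

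\emph{Step 3.} By Steps 1 and 2, $\psi$ is smooth on $\Delta^r$ and superharmonic in each variable, and $\psi\ge c\log\rho-C$. For $0<s<1$ we therefore have
\[
\psi(0)\ge\int_{\T^r}\psi(s\zeta)\,d\zeta ,
\]
where $d\zeta$ is the Haar probability measure. Put $y=1-s$. Where $|q(\zeta)|\ge y^{1/4}$, we have $|q(s\zeta)|\ge y^{1/4}/2$ for small $y$. Since $|\nu|\ge3$, it follows that $\varepsilon(s\zeta)=O(y^{1/4})$, and \eqref{basic} gives $\psi(s\zeta)=O(y^{1/4})$. Where $|q(\zeta)|<y^{1/4}$, we have
\[
\psi(s\zeta)\ge C(\log y-1)\ge C(4\log|q(\zeta)|-1).
\]
The right side is integrable on $\T^r$, and this set shrinks to a null set as $y\to0$. Hence $\psi(0)\ge0$, and Lemma \ref{psi} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(2)}
Let $z=(s\zeta',t)$, with $t$ in a compact subset of $\{q(\zeta',\cdot)\ne0\}$. For $s$ near $1$ we have $1-\|z\|=1-s$, so
\[
\varepsilon(z)=O\big((1-s)^{(|\nu|-\nu_i)/2-1}\big).
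\]
By \eqref{basic},
\begin{equation}\label{three}
(E_i)\ \text{ holds whenever }\ |\nu|-\nu_i\ge3 .
\end{equation}
If $r\ge4$, this applies to every $i$, as the $\nu_j$ are positive integers. By Proposition \ref{max} and Lemma \ref{psi}, $f(0,\cdot)$ is constant, as required. \qed

\section{Proof of Theorem \ref{T2}}

We keep the setting of \S\ref{s4} and study the borderline case of \eqref{three}. We need a lemma on Jordan algebras.

\begin{lemma}\label{jor}
Let $A,A'$ be Euclidean Jordan algebras, and let $\Det,\Det'$ be products of positive integer powers of the determinants of their simple factors. Let $L:A\to A'$ be linear, with $L1$ positive definite and $\Det'(LY)=C\Det(Y)^c$ for a positive integer $c$. Then $L$ is a unital Jordan homomorphism followed by automorphisms of the cones of the simple factors of $A'$.
\end{lemma}

\begin{proof}
Composing with the quadratic representation of $(L1)^{-1/2}$, we may assume $L1=1$. For an idempotent $Y$, the roots of $x\mapsto\Det'(x1-LY)$ lie in $\{0,1\}$, so $LY$ is an idempotent. Two idempotents are orthogonal exactly when their sum is an idempotent. By the spectral theorem, $L$ preserves squares.
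\end{proof}

\begin{proposition}\label{two}
Suppose that $|\nu|-\nu_i=2$. Then $(E_i)$ holds in each of the following cases:

(a) $\nu_i\ge2$;

(b) the factor of $\Om$ containing $e_i$ is not of tube type;

(c) $\Om=D^{VI}$.
\end{proposition}

\begin{proof}
Fix $\zeta'\in\T^{r-1}$ with $q(\zeta',\cdot)\not\equiv0$, and let $v=\sum_{j\ne i}\zeta_je_j$. Then $\Det_v$ has degree two, and $B=\Om_v$ is a ball containing $\Delta e_i$. It has dimension at least two exactly in case (b). On $B$ we have $\rho=d^{\nu_i}$, where $d=1-|t|^2$. Let $B^*$ be the connected set $\{t\in B:q(v+t)\ne0\}$.

\emph{Step 1. The boundary identity.}
By Lemma \ref{q}(a) and (B1), $f_0(v+t)=e+u(t)$ on $B^*$, for a fixed tripotent $e$ of $\Om'$ and a holomorphic map $u:B^*\to\Om'_e$. For $Y\in A_v$, let $LY$ and $b(t)$ be the $V_2(e)$-components of $df_0(v+t)Y$ and $\p_\xi f(v+t,0)$.

The curve $\theta\mapsto\exp(\sqrt{-1}\,\theta Y)+t$, with the exponential taken in the Jordan algebra $V_2(v)$, lies in $\ol\Om$. Applying (B3) to its image in both directions gives $LY\in A_e$. Being real and holomorphic in $t$, the vector $LY$ is independent of $t$. Since $\|f_0((1-\e)v+t)\|\le1-\e$, (B3) also gives $Lv\ge e$.

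Let $Y\in A_v$ be positive definite and let $|\eta|^2=\Det_v(2Y)\,d^{\nu_i}$. By (B2) there are points $(v+t-\e Y,\ \e\eta+O(\e^2))$ on $\Sigma$. Applying (B3) to their images under $f$, we get
\begin{equation}\label{pos}
LY-\Re(\eta b)\ge0 .
\end{equation}
With $m=\deg\Det'_e$, the equation $\rho'(f)=|h|^2$ at these points reads
\begin{equation}\label{asym}
\e^m\big(\rho'(u)\Det'_e(2LY-2\Re(\eta b))+O(\e)\big)=\e^{2c}\big(|\eta|^{2c}|a(v+t)|^2+O(\e)\big).
\end{equation}
Let $J_Y(t)$ be the mean of $\Det'_e(LY-\Re(\eta b))$ over the argument of $\eta$. Then
\begin{equation}\label{JY}
J_Y=\Det'_e(LY)+d^{\nu_i}R_Y(t,\bar t,b,\bar b)
\end{equation}
for a polynomial $R_Y$. Put $J=J_v/\Det'_e(Lv)$. By \eqref{epsi} and (B2), $e^{\psi(sv+t)}$ converges to $J(t)$ as $s\uparrow1$, locally uniformly on $B^*$. So we must prove that $J\equiv1$.

The functions $u$, $b$ and $a(v+t)$ of $t$ are algebraic. Let $W$ be the Zariski closure of the graph of $(u,b,a,1/a)$. It is an irreducible affine variety, and its projection to the $t$-space is dominant and generically finite. Polarization turns $J_Y$ and $d=1-t\cdot t'$ into regular functions on $W\times W^*$, and identities on $B^*$ into identities on $W\times W^*$. By \eqref{JY}, $J=1$ on the nonempty set $\{d=0\}$. So $J\not\equiv0$, and \eqref{asym} gives $m=2c$ and
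\begin{equation}\label{id}
\rho'(u)\,J_Y=C\Det_v(Y)^c\,d^{\,c\nu_i}\,|a(v+t)|^2,\qquad C>0 .
\end{equation}

\emph{Step 2. Cases (a) and (b).}
The polarization of \eqref{id} shows that $J$ has no zeros on $W\times W^*$ off $\{d=0\}$. Since $J=1$ on $\{d=0\}$, it has no zeros at all. By Rosenlicht's theorem \cite{Ro}, an invertible regular function on a product of two irreducible varieties is a product of functions on the factors. So near a generic point of $\{d=0\}$, where $t$ and $t'$ are local coordinates,
\[
J=j_1(t)j_2(t')=1+O\big((1-t\cdot t')^{\nu_i}\big).
\]
In case (a), differentiation in $t$ gives $dj_1=0$ along $\{t\cdot t'=1\}$, which projects onto an open set of $t$. In case (b), $j_1$ is constant on each hyperplane $\{t\cdot t'=1\}$. More than one of these passes through each $t$, so again $dj_1=0$. Thus $j_1$ is constant. The same holds for $j_2$, and $J\equiv1$.

\emph{Step 3. Case (c).}
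We may assume $c>0$, since otherwise $e=0$ and $J\equiv1$. By \eqref{id}, $J_Y=\Det_v(Y)^cJ_v$. Polarizing and setting $d=0$, we get
\[
\Det'_e(LY)=\Det'_e(Lv)\Det_v(Y)^c .
\]
So Lemma \ref{jor} applies to $L:A_v\to A_e$, where $A_v=\mathrm{Herm}_2(\mathbb O)$.

Choose $t_0\in\p B$ with $q(v+t_0)\ne0$. Then $\hat v=v+t_0$ is a maximal tripotent, and $A_{\hat v}=\mathrm{Herm}_3(\mathbb O)$. Let $\hat e+\Om'_{\hat e}$ be the boundary component containing $f_0(\hat v)$. As in Step 1, $df_0(\hat v)$ defines a linear map $\hat L:A_{\hat v}\to A_{\hat e}$ with $\hat L\hat v\ge\hat e$. Above $\hat v-\e Y$ we have $|\xi|=O(\e^{3/2})$ on $\Sigma$. So the equation $\rho'(f)=|h|^2$ and (B2) give $\Det'_{\hat e}(\hat LY)=C\Det_{\hat v}(Y)^c$. By Lemma \ref{jor}, every simple factor of $A_{\hat e}$ contains a copy of $\mathrm{Herm}_3(\mathbb O)$. All other simple Euclidean Jordan algebras are special, so every such factor is $\mathrm{Herm}_3(\mathbb O)$.

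The point $f_0(\hat v)$ lies in the closure of $e+\Om'_e$. Hence $e$ is an idempotent of $A_{\hat e}$, and the simple factors of $A_e$ are of the form $\mathrm{Herm}_k(\mathbb O)$ with $k\le3$. Each of them receives a unital homomorphism from $A_v$. The unit of $A_v$ is a sum of two primitive idempotents that are joined by a path of idempotents, so their images have the same rank. Thus $k=2$. By Lemma \ref{jor} and equality of dimensions, each component $L_j$ of $L$ is a linear isomorphism that maps the cone onto the cone.

Now fix $t\in B^*$ and $\eta$ with $|\eta|^2=4d$. By \eqref{pos}, applied to $\pm\eta$, we have $Y\pm L_j^{-1}\Re(\eta b_j)\ge0$ for all positive definite $Y$ with $\Det_v(Y)=1$. For any primitive idempotent of $A_v$, we can choose such $Y$ whose inner product with it is arbitrarily small. Hence $\Re(\eta b_j)=0$. Since the argument of $\eta$ is arbitrary, $b=0$, and so $J\equiv1$.
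\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Superrigidity is unchanged when $\rho$ is replaced by a positive power. The pairs in (a) are not superrigid, by Example \ref{e1} and the remark preceding it. Those in (b) are not superrigid, by Examples \ref{e2}, \ref{e4} and \ref{e3}, according as the factor of tube type has rank one, two or three.

Conversely, let $(\Om,\rho)$ be any other pair allowed in the theorem. By Lemma \ref{irr} and Theorem \ref{T1}(2), we may assume that $\rho$ is primitive and $r\in\{2,3\}$. If $r=2$, then $\nu_1,\nu_2\ge2$. If $r=3$ and $\nu\ne(1,1,1)$, then for each $i$ either $|\nu|-\nu_i\ge3$, or $|\nu|-\nu_i=2$ and $\nu_i\ge2$. In both cases all conditions $(E_i)$ hold, by \eqref{three} and Proposition \ref{two}(a). If $\nu=(1,1,1)$, then either $\Om$ has no factor of tube type or $\Om=D^{VI}$, and Proposition \ref{two}(b) or (c) applies. Proposition \ref{max} and Lemmas \ref{psi} and \ref{bun} complete the proof.
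\end{proof}

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{C1}]
By Pinchuk--Tsyganov \cite{PT}, $F$ is real analytic. It is locally biholomorphic by the Hopf lemma and strong pseudoconvexity.

(1) Let $\theta$ be the invariant contact form on $\Sigma$ whose differential is the pullback of $\om$. Its Reeb field is tangent to the circles. By Webster \cite{W1}, the Chern--Moser tensor of $\Sigma$ is the Bochner tensor of $\om$. Its norm with respect to $\theta$ is constant by homogeneity. It is nonzero exactly when $\rank\Om\ge2$; see \cite{Br} and \cite[\S1]{X1}. The tensor is a CR invariant, and its norm is divided by $u$ when $\theta$ is replaced by $u\theta$. Hence both domains have rank at least two, and $F^*\theta'$ is a constant multiple of $\theta$. So $F$ preserves the direction of the Reeb field, and $f$ is independent of $\xi$. Apply Lemma \ref{bun} to $F$ and to its local inverse.

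(2) Applying Theorem \ref{T1}(1) to $F$ and to its local inverse, we see that $F:D\to D'$ is biholomorphic. In rank one it is an automorphism of the ball. In higher rank it has the form \eqref{bundle}, and injectivity gives $c=1$. After composing with a rational automorphism from (N2), we have $f(0)=0$. Then $f$ is linear by Cartan's theorem, and $\phi$ is constant. So $F$ is rational.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
By Theorem \ref{T2}, $F$ is a bundle map. By the proof of Lemma \ref{bun}, $f$ is isometric up to a constant for some integral norm of $\Om'$. After repeating the factors of $\Om'$ suitably, it is isometric up to a constant for the Bergman metrics. By Mok \cite[Theorem 1.3.2]{M2}, such a map from an irreducible domain of rank at least two is totally geodesic. Conversely, a totally geodesic holomorphic embedding of an irreducible $\Om$ satisfies $f^*\om'=c\,\om$ for some $c>0$, and it lifts to a map of the form \eqref{bundle}.
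\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
By properness, $F$ maps the given piece of $\Sigma$ into $\p D'$. Since $h\not\equiv0$, the boundary values of $h$ do not vanish on any open subset of this piece. So $F$ restricts to a local CR map into $\Sigma'$, which has the form \eqref{bundle}. Finally, $c$ is an integer because $h$ is holomorphic across $\xi=0$.
\end{proof}

\begin{thebibliography}{HLX}

\bibitem[Al]{Al} H. Alexander, {\em Holomorphic mappings from the ball and polydisc}, Math. Ann. {\bf 209} (1974), 249--256.

\bibitem[BM]{BM} S. Bochner and W. T. Martin, Several complex variables, Princeton University Press, 1948.

\bibitem[Br]{Br} R. Bryant, {\em Bochner--K\"ahler metrics}, J. Amer. Math. Soc. {\bf 14} (2001), 623--715.

\bibitem[Ca]{Ca} E. Calabi, {\em Isometric imbedding of complex manifolds}, Ann. of Math. {\bf 58} (1953), 1--23.

\bibitem[Fa1]{Fa1} J. Faran, {\em Maps from the two-ball to the three-ball}, Invent. Math. {\bf 68} (1982), 441--475.

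\bibitem[Fa2]{Fa2} J. Faran, {\em The linearity of proper holomorphic maps between balls in the low codimension case}, J. Differential Geom. {\bf 24} (1986), 15--17.

\bibitem[FK]{FK} J. Faraut and A. Kor\'anyi, Analysis on symmetric cones, Oxford University Press, 1994.

\bibitem[Fr]{Fr} F. Forstneri\v c, {\em Extending proper holomorphic mappings of positive codimension}, Invent. Math. {\bf 95} (1989), 31--62.

\bibitem[Hu1]{Hu1} X. Huang, {\em On the mapping problem for algebraic real hypersurfaces in the complex spaces of different dimensions}, Ann. Inst. Fourier {\bf 44} (1994), 433--463.

\bibitem[Hu2]{Hu2} X. Huang, {\em On a linearity problem for proper holomorphic maps between balls in complex spaces of different dimensions}, J. Differential Geom. {\bf 51} (1999), 13--33.

\bibitem[HLX]{HLX} X. Huang, X. Li and M. Xiao, {\em Nonembeddability into a fixed sphere for a family of compact real algebraic hypersurfaces}, Int. Math. Res. Not. (2015), no. 16, 7382--7393.

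\bibitem[HZ]{HZ} X. Huang and D. Zaitsev, {\em Non-embeddable real algebraic hypersurfaces}, Math. Z. {\bf 275} (2013), 657--671.

\bibitem[KZ1]{KZ1} S.-Y. Kim and D. Zaitsev, {\em Rigidity of CR maps between Shilov boundaries of bounded symmetric domains}, Invent. Math. {\bf 193} (2013), 409--437.

\bibitem[KZ2]{KZ2} S.-Y. Kim and D. Zaitsev, {\em Rigidity of proper holomorphic maps between bounded symmetric domains}, Math. Ann. {\bf 362} (2015), 639--677.

\bibitem[Lo]{Lo} O. Loos, Bounded symmetric domains and Jordan pairs, Math. Lectures, University of California, Irvine, 1977.

\bibitem[Lw]{Lw} E. L\o w, {\em Embeddings and proper holomorphic maps of strictly pseudoconvex domains into polydiscs and balls}, Math. Z. {\bf 190} (1985), 401--410.

\bibitem[M1]{M1} N. Mok, Metric rigidity theorems on Hermitian locally symmetric manifolds, World Scientific, 1989.

\bibitem[M2]{M2} N. Mok, {\em Extension of germs of holomorphic isometries up to normalizing constants with respect to the Bergman metric}, J. Eur. Math. Soc. {\bf 14} (2012), 1617--1656.

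\bibitem[M3]{M3} N. Mok, {\em Holomorphic isometries of the complex unit ball into irreducible bounded symmetric domains}, Proc. Amer. Math. Soc. {\bf 144} (2016), 4515--4525.

\bibitem[PT]{PT} S. Pinchuk and S. Tsyganov, {\em The smoothness of CR-mappings between strictly pseudoconvex hypersurfaces}, Math. USSR-Izv. {\bf 35} (1990), 457--467.

\bibitem[Po]{Po} H. Poincar\'e, {\em Les fonctions analytiques de deux variables et la repr\'esentation conforme}, Rend. Circ. Mat. Palermo {\bf 23} (1907), 185--220.

\bibitem[Ro]{Ro} M. Rosenlicht, {\em Toroidal algebraic groups}, Proc. Amer. Math. Soc. {\bf 12} (1961), 984--988.

\bibitem[Ru]{Ru} W. Rudin, Function theory in polydiscs, Benjamin, 1969.

\bibitem[Ta]{Ta} N. Tanaka, {\em On the pseudo-conformal geometry of hypersurfaces of the space of $n$ complex variables}, J. Math. Soc. Japan {\bf 14} (1962), 397--429.

\bibitem[TW]{TW} Z. Tu and L. Wang, {\em Rigidity of proper holomorphic mappings between equidimensional Hua domains}, Math. Ann. {\bf 363} (2015), 1--34.

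\bibitem[W1]{W1} S. Webster, {\em On the pseudo-conformal geometry of a K\"ahler manifold}, Math. Z. {\bf 157} (1977), 265--270.

\bibitem[W2]{W2} S. Webster, {\em On mapping an $n$-ball into an $(n+1)$-ball in complex space}, Pacific J. Math. {\bf 81} (1979), 267--272.

\bibitem[X1]{X1} M. Xiao, {\em A new Poincar\'e type rigidity phenomenon with applications}, arXiv:2309.13768.

\bibitem[X2]{X2} M. Xiao, {\em Componentwise rigidity of holomorphic isometric maps between bounded symmetric domains with negative conformal factors}, arXiv:2609.24013.

\bibitem[YZ]{YZ} Y. Yuan and X. Zhang, {\em Rigidity for local holomorphic isometric maps from the complex unit ball to reducible bounded symmetric domains}, arXiv:2609.29583.

\bibitem[Za]{Za} D. Zaitsev, {\em Algebraicity of local holomorphisms between real-algebraic submanifolds of complex spaces}, Acta Math. {\bf 183} (1999), 273--305.

\end{thebibliography}

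\end{document}
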